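\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tr}{{}^t\!}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Propagation of singularities for Schr\"odinger equations with long range type perturbations without a rate of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horie and Nakamura described the wave front set of solutions to Schr\"odinger equations by means of the Dollard modifier, for perturbations with decay exponent $\mu>1/2$. Nakamura had treated $\mu>0$ with an exact solution of the Hamilton--Jacobi equation. We treat the endpoint $\mu=0$. The metric may approach the flat one arbitrarily slowly, or merely stay close to it, the potential may grow quadratically, and trapping is allowed. The modifier is a change of variables along classical trajectories followed by a Fourier transform, and it works up to the first focal time. We give a necessary and sufficient condition for it to be replaceable by a Fourier multiplier, and we show that a Dini condition is the optimal rate for this. Finally, the $N$-th iterate of the Dollard modifier works for $\mu>1/(N+1)$ and can fail at $\mu=1/(N+1)$. In particular, the condition $\mu>1/2$ is sharp for the Dollard modifier.
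\end{abstract}

\section{Introduction}

Let $d\geq1$, let $a=(a_{mn})$ be a matrix function on $\R^d$, and let
\[
H=-\frac12\sum_{m,n=1}^d\pa_{x_m}a_{mn}(x)\pa_{x_n}+V(x)\quad\text{on }L^2(\R^d).
\]
We write $k(x,\xi)=\frac12a(x)\xi\cdot\xi$ and $p=k+V$. Our first hypothesis is that of \cite{HN,Na2}, except that $\mu=0$ is permitted.

\begin{ass}
$a$ and $V$ are real and smooth, and $a(x)$ is symmetric and positive definite. For some $\mu\geq0$ and all multi-indices $\alpha$,
\[
\|\pa^\alpha(a(x)-I)\|\leq C_\alpha\jap{x}^{-\mu-|\alpha|},\qquad
|\pa^\alpha V(x)|\leq C_\alpha\jap{x}^{2-\mu-|\alpha|}.
\]
\end{ass}

Since $a$ is bounded and $V\geq-C\jap{x}^2$, $H$ is essentially self-adjoint on $C_0^\infty$. Horie and Nakamura \cite[Theorem 2]{HN} proved that, if $\mu>1/2$ and no geodesic is trapped, then
\begin{equation}\label{HN}
\WF\bigl(e^{i\Theta(D_x)}e^{-itH}u\bigr)=W^{-1}(\WF(u)),\qquad u\in L^2(\R^d).
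\end{equation}
Here $\Theta(\xi)=\int_0^tp(s\xi,\xi)\,ds$ is the Dollard phase and $W$ is a classical wave map. Nakamura \cite{Na2} obtained such a formula at nontrapped points for every $\mu>0$, with $\Theta$ an exact solution of the Hamilton--Jacobi equation. Our aim is to reach $\mu=0$, and to determine how far \eqref{HN} itself remains true.

We measure the perturbation at infinity by
\[
\e_a(r)=\sup_{|x|\geq r}\max_{|\alpha|\leq2}|x|^{|\alpha|}\|\pa^\alpha(a(x)-I)\|,\qquad
\Lambda=\limsup_{|x|\to\infty}\|V''(x)\|,
\]
and by the least $\omega\geq0$ such that $V''(x)\leq\omega^2+o(1)$ as $|x|\to\infty$.

\begin{ass}
$T>0$, $\omega T<\pi$, and $\e_a(\infty)<\e_0$. The constant $\e_0>0$ depends only on $d$, $\omega T$ and $\Lambda T^2$, and is fixed in Section~2.
\end{ass}

By interpolation, $a(x)\to I$ implies $\e_a(\infty)=0$, and $V=o(|x|^2)$ implies $\omega=\Lambda=0$. When both hold, in particular when $\mu>0$, Assumption~B is true for every $T$.

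Let $\omega_1T$ be halfway between $\omega T$ and the next larger multiple of $\pi/2$, and let $\Lambda_1=\Lambda+T^{-2}$. We fix a smooth pair $(\tilde a,\tilde V)$ which equals $(a,V)$ outside a compact set, equals $(I,0)$ near the origin, and satisfies
\[
\e_{\tilde a}(0)<\e_0,\qquad \tilde V''\leq\omega_1^2,\qquad\|\tilde V''\|\leq\Lambda_1\quad\text{on }\R^d.
\]
Such a pair is obtained by multiplying $a-I$ and $V$ by $\chi(L^{-1}\log|x|)$, where $\chi$ increases from $0$ to $1$ on $[1,2]$ and $L$ is large. Let $\tilde k,\tilde p$ be the corresponding symbols, and set
\[
(X,\Xi)(t,\xi)=\exp(tH_{\tilde p})(0,\xi),\qquad
(X^0,\Xi^0)(\tau,\theta)=\exp(\tau H_{\tilde k})(0,\theta).
\]
Let $\Omega_\pm$ be the set of $(x_0,\xi_0)$ whose geodesic $(y(\tau),\eta(\tau))=\exp(\tau H_k)(x_0,\xi_0)$ satisfies $|y(\tau)|\to\infty$ as $\tau\to\pm\infty$.

\begin{prop}\label{prop}
Suppose Assumptions A and B. Then $X(t,\cdot)$, $0<|t|\leq T$, and $X^0(\tau,\cdot)$, $\tau\neq0$, are diffeomorphisms of $\R^d$. For $(x_0,\xi_0)\in\Omega_\pm$, define $\theta(\tau)$ and $z(\tau)$ by
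\[
y(\tau)=X^0(\tau,\theta(\tau)),\qquad
z(\tau)=\tr(\pa_\theta X^0)(\tau,\theta(\tau))\bigl(\Xi^0(\tau,\theta(\tau))-\eta(\tau)\bigr).
\]
They have limits $\theta_\pm$ and $z_\pm$ as $\tau\to\pm\infty$. The map $W_\pm:(z_\pm,\theta_\pm)\mapsto(x_0,\xi_0)$ is a homogeneous $C^1$ diffeomorphism of $T^*\R^d\setminus0$ onto the open set $\Omega_\pm$. It is $C^\infty$ if $a(x)\to I$.
\end{prop}

Note that $W_\pm$ depends only on $a$ and $\tilde a$. We define the action $S$ and the unitary modifier $M(t)$ by
\begin{align*}
S(t,X(t,\xi))&=\int_0^t\bigl(\Xi\cdot\pa_sX-\tilde p(X,\Xi)\bigr)(s,\xi)\,ds,\\
\widehat{M(t)v}(\xi)&=|\det\pa_\xi X(t,\xi)|^{1/2}\,e^{-iS(t,X(t,\xi))}\,v(X(t,\xi)).
\end{align*}
Let $\WF^s$ be the $H^s$ wave front set, and let $\WF^\infty=\WF$. The main result is the following.

\begin{thm}\label{main}
Suppose Assumption A with $\mu=0$, and Assumption B. Then for $0<\pm t\leq T$, $u\in L^2(\R^d)$ and $s\in\R\cup\{\infty\}$,
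\[
\WF^s\bigl(M(t)e^{-itH}u\bigr)=W_\pm^{-1}(\WF^s(u)).
\]
\end{thm}

Applying this at time $-t$ to $e^{-itH}u$ gives:

\begin{cor}
In the same situation,
\[
\WF^s(e^{-itH}u)\cap\Omega_\mp=W_\mp\bigl(\WF^s(M(-t)u)\bigr).
\]
\end{cor}

We next ask when a Fourier multiplier can take the place of $M(t)$. If $\omega T<\pi/2$, then $\pm S(t,\cdot)$ is uniformly convex (Lemma~\ref{traj}). We let $\Phi(t,\cdot)$ be the Legendre transform of $S(t,\cdot)$, so that $\Phi(t,\nabla S)=x\cdot\nabla S-S$. We let $\Phi^0$ be the same function for $\tilde V=0$.

\begin{thm}\label{iff}
Suppose Assumptions A and B, $\omega T<\pi/2$, and $0<\pm t\leq T$. The following are equivalent.
\begin{enumerate}
\item[(a)] \eqref{HN} holds for some real measurable $\Theta$ and some homogeneous bijection $W:T^*\R^d\setminus0\to\Omega_\pm$.
\item[(b)] As $\lambda\to\infty$, $(\pa_\xi\Xi)(t,\lambda\theta)$ converges to an invertible matrix $P(\theta)$, uniformly on $|\theta|=1$.
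\end{enumerate}
In this case one may take $\Theta=\Phi(t,\cdot)$ and $W^{-1}=\mathcal P\circ W_\pm^{-1}$, where $P$ is extended with degree $0$ and
$\mathcal P(z,\theta)=(\tr P(\theta)^{-1}z,P(\theta)\theta)$.
\end{thm}

\begin{thm}\label{dini}
{\rm(i)} Suppose Assumption A, $V=o(|x|^2)$, and $\int_1^\infty\e_a(r)\,dr/r<\infty$. Then for $0<\pm t\leq T$, with $T$ arbitrary, \eqref{HN} holds with $\Theta=\Phi(t,\cdot)$ and
\[
W^{-1}(x_0,\xi_0)=\lim_{\tau\to\pm\infty}\bigl(y(\tau)-\nabla\Phi^0(\tau,\eta(\tau)),\ \eta(\tau)\bigr).
\]
{\rm(ii)} Let $d\geq2$. Let $e(r)>0$ be nonincreasing, with $e(r)\to0$ and $\int_1^\infty e(r)\,dr/r=\infty$. Then there is a nontrapping $a$ such that
\[
|x|^{|\alpha|}\|\pa^\alpha(a-I)\|\leq C_\alpha e(|x|)\qquad(|x|\geq1,\ \text{all }\alpha),
\]
and for which, with $V=0$, statement {\rm(a)} is false for every $t\neq0$.
\end{thm}

Finally we return to $\mu>0$ and to explicit phases. As in \cite{HN}, a short range part of the potential may be left out of the phase.

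\begin{ass}
$V=V^{(L)}+V^{(S)}$. The pair $(a,V^{(L)})$ satisfies Assumption~A with $\mu>0$, and $V^{(S)}$ is real with $|\pa^\alpha V^{(S)}|\leq C_\alpha\jap{x}^{2-\nu-|\alpha|}$ for some $\nu>1$.
\end{ass}

Set
\[
\Phi_0(t,\xi)=\frac t2|\xi|^2,\qquad
\Phi_{j+1}(t,\xi)=\int_0^t(k+V^{(L)})(\nabla_\xi\Phi_j(s,\xi),\xi)\,ds,
\]
and let $\Psi_j$ be the same functions for $V^{(L)}=0$. Thus $\Phi_1$ is the Dollard phase.

\begin{thm}\label{dollard}
Let $N\geq1$ and $\pm t>0$.

{\rm(i)} Suppose Assumption C with $\mu>1/(N+1)$. Then \eqref{HN} holds with $\Theta=\Phi_N(t,\cdot)$ and with the homeomorphism $W:T^*\R^d\setminus0\to\Omega_\pm$ given by
\[
W^{-1}(x_0,\xi_0)=\lim_{\tau\to\pm\infty}\bigl(y(\tau)-\nabla\Psi_N(\tau,\eta(\tau)),\ \eta(\tau)\bigr).
\]

{\rm(ii)} Let $\mu=1/(N+1)$, $a=(1+\jap{x}^{-\mu})I$ and $V=0$. Then no geodesic is trapped, but there is $u\in L^2\setminus C^\infty$ with $e^{i\Phi_N(t,D_x)}e^{-itH}u\in C^\infty$.
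\end{thm}

The case $N=1$ of (i) is the theorem of \cite{HN} without the nontrapping hypothesis, and (ii) shows that its range $\mu>1/2$ is optimal.

\begin{rem}
Both restrictions on the time are sharp. Let $a=I$ and $V=\omega^2|x|^2/2$. At $t=\pi/\omega$, $e^{-itH}$ is a multiple of the reflection $x\mapsto-x$. Every modifier of the form of $M(t)$ makes compactly supported functions smooth, so none can work at this time. At $t=\pi/(2\omega)$, $e^{-itH}$ is a rescaled Fourier transform, so $e^{i\Theta(D_x)}e^{-itH}$ makes compactly supported functions smooth for every $\Theta$. On the other hand, we do not treat metrics which stay far from the flat one at infinity, and we do not know the best $\e_0$.
\end{rem}

\smallskip
Characterizations of $\WF(e^{-itH}u)$ for variable coefficients go back to Hassell and Wunsch \cite{HW}, Nakamura \cite{Na1,Na2}, and Ito and Nakamura \cite{IN}. See \cite{MNS} for the analytic category, \cite{KI,AK,KOY} for an approach by wave packets, and \cite{FI} for spacetime singularities. In these works the perturbation decays by a power of $|x|$ relative to the critical order. Explicitly perturbed harmonic oscillators are studied in \cite{Do1,MN}. For subquadratic potentials without a rate, Yajima \cite{Yj} proved smoothness of the fundamental solution. Doi \cite{Do2} proved microlocal smoothing for quadratically bounded potentials and for metrics more general than ours. These two results give sufficient conditions for regularity. As far as we know, no characterization was available in the setting of Theorem~\ref{main}, and Theorems \ref{iff}, \ref{dini} and \ref{dollard}(ii) are new.

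Several ideas are borrowed. The use of an Egorov theorem for a modified evolution is due to Nakamura \cite{Na1,Na2}. Position space modifiers come from the scattering theory of Yafaev \cite{Ya} and of Derezi\'nski and G\'erard \cite{DG}, and Ito and Skibsted \cite{IS} built them from the geodesic flow. Cruz-Sampedro and Skibsted \cite{CS} solved the eikonal equation globally for small perturbations of order zero. Iterated phases go back to Buslaev and Matveev \cite{BM} and Alsholm \cite{Al}. The point of our proof is that $M(t)$ transforms the equation exactly into a Schr\"odinger equation whose coefficients are $O(\tau^{-2+\text{small}})$ in the rescaled time $\tau$. They are therefore integrable, whether or not the perturbation decays.

\smallskip
Section~2 contains the classical estimates and the proof of Proposition~\ref{prop}. Theorem~\ref{main} is proved in Section~3, Theorems \ref{iff} and \ref{dini} in Section~4, and Theorem~\ref{dollard} in Section~5.

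\smallskip
We write $\jap{x}=(1+|x|^2)^{1/2}$ and $\hat\xi=\xi/|\xi|$. The unitary Fourier transform of $u$ is $\hat u$, and $b^W=b^W(x,hD_x)$ is the semiclassical Weyl quantization. A map is homogeneous if it commutes with $(x,\xi)\mapsto(x,\lambda\xi)$, $\lambda>0$. Complex conjugation reverses the time and the sign of $\xi$ in all our statements, and a dilation of $x$ changes $T$. We therefore assume from now on that $T=1$ and $t>0$.

\section{Classical mechanics at high energy}

Let $\tilde\e=\e_{\tilde a}$, and let $R>0$ be such that $(\tilde a,\tilde V)=(I,0)$ for $|x|\leq R$. In the next two lemmas, $c$ and $C$ depend only on $d,\omega,\Lambda$. We shall decrease $\e_0$ finitely many times in terms of such constants.

\begin{lem}\label{lin}
Let $A,E_1,\dots,E_4$ be continuous matrix functions on $[0,t_*]\subset[0,1]$ which vanish near $0$. Suppose that $A$ is symmetric, $A\leq\omega_1^2$, $\|A\|\leq\Lambda_1$, and $\|E_j(t)\|\leq e(t)$. If $\sup e\leq c$, there is a matrix function $B$ such that every solution of
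\begin{equation}\label{sys}
\dot y=(I+E_1)\eta+t^{-1}E_2y,\quad
\dot\eta=-Ay+t^{-2}E_3y+t^{-1}E_4\eta,\quad y(0)=0,
\end{equation}
satisfies $t\eta=By$. There is a symmetric $B_0$, equal to $I$ if $A=0$, such that
\begin{gather*}
\omega_1t\cot(\omega_1t)\leq B_0\leq\sqrt{\Lambda_1}\,t\coth(\sqrt{\Lambda_1}\,t),\\
\|B-B_0\|\leq C\bar e(t),\qquad \bar e(t):=\int_0^t(s/t)^{1/2}e(s)\,\frac{ds}s.
\end{gather*}
Moreover, $|t\frac{d}{dt}(y/t)|\leq C(t^2+e+\bar e)\,|y/t|$.
\end{lem}

\begin{proof}
Let $B$ be the solution, equal to $I$ near $0$, of
\[
t\dot B=B-B(I+E_1)B-BE_2-t^2A+E_3+E_4B.
\]
As long as $B$ exists, $t\eta-By$ solves a homogeneous linear equation and vanishes near $0$, so it is zero. Let $B_0$ be the solution for $E_j=0$. Then $(B_0/t)\,\dot{}=-(B_0/t)^2-A$. Since $\omega_1<\pi$, the Riccati comparison theorem gives the existence of $B_0$ on $[0,t_*]$ and the stated bounds. In particular, $B_0=I+O(t^2)$.

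As long as $D=B-B_0$ has norm at most $1/2$, we have
\[
(tD)\,\dot{}=O(t^2\|D\|)-D^2+O(e),\qquad
\|(tD)\,\dot{}\,\|\leq\Bigl(Ct+\frac1{2t}\Bigr)\|tD\|+Ce.
\]
Gronwall's inequality gives $\|D\|\leq C\bar e\leq2C\sup e$. If $\sup e$ is small, this bound persists up to $t_*$. The last claim follows from $t\dot y=((I+E_1)B+E_2)y$.
\end{proof}

We write $Y=\pa_\xi X$, and $S''$ for the Hessian of $S$ in $x$.

\begin{lem}\label{traj}
For $0<t\leq1$, $X(t,\cdot)$ is a diffeomorphism of $\R^d$, and
\begin{gather}
ct|\xi|\leq|X|\leq Ct|\xi|,\qquad|\Xi|\leq C|\xi|,\qquad\|tS''\|\leq C,\label{size}\\
t^{-1}\|Y\|+t\|Y^{-1}\|\leq C\exp\Bigl(C\int_R^{R+t|\xi|}\tilde\e(cr)\frac{dr}r\Bigr).\label{Y}
\end{gather}
If $\omega<\pi/2$, then $tS''\geq c$. If $\tilde V=0$, then $\|tS''-I\|\leq C\e_0$. If $\tilde V=0$ and $a\to I$, then $tS''(t,x)\to I$ as $|x|\to\infty$, uniformly in $t$.
\end{lem}

\begin{proof}
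For $t|\xi|\leq R$ we have $(X,\Xi)=(t\xi,\xi)$. Let $\xi\neq0$. The pair $(X,\Xi)$ solves \eqref{sys} with
\[
A=\int_0^1\tilde V''(sX)\,ds,\quad E_1=\tilde a(X)-I,\quad E_2=E_3=0,\quad
\|E_4\|\leq C\e_0\frac{t|\Xi|}{|X|}.
\]
Let $C_1\geq1$ be the bound for $\|B\|$ given by Lemma~\ref{lin}. As long as $X\neq0$ and $t|\Xi|\leq2C_1|X|$, that lemma applies if $\e_0$ is small. It gives $t|\Xi|\leq C_1|X|$, and a bound for $t\frac d{dt}\log|X|$. By continuity, $X\neq0$ and $t|\Xi|\leq C_1|X|$ on all of $(0,1]$.

Conservation of energy reads $|\xi|^2=\tilde a\Xi\cdot\Xi+2\tilde V(X)$, and $2|\tilde V(X)|\leq\Lambda_1|X|^2$. Hence $|\xi|\leq C|X|/t$. Also $|\Xi|\leq C(|\xi|+|X|)$, and Gronwall's inequality gives the upper bounds for $X$ and $\Xi$.

It follows that $(Y,\pa_\xi\Xi)$ solves \eqref{sys} with $A=\tilde V''(X)$, where we may take $e(t)=C\tilde\e(ct|\xi|)$ for $t|\xi|\geq R$ and $e(t)=0$ otherwise. Since $\int_0^t\bar e\,ds/s\leq2\int_0^te\,ds/s$, the last claim of Lemma~\ref{lin} shows that $Y$ is invertible and satisfies \eqref{Y}. Thus $X(t,\cdot)$ is a proper local diffeomorphism of $\R^d$, hence a diffeomorphism. The method of characteristics gives
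\begin{equation}\label{HJ}
\nabla S(t,X)=\Xi,\qquad\pa_tS+\tilde p(x,\nabla S)=0.
\end{equation}
So $tS''(t,X)=t(\pa_\xi\Xi)Y^{-1}=B$, and the claims about $S''$ follow from the bounds on $B_0$ and $B-B_0$.
\end{proof}

For $0<h\leq1$ and $0<\tau\leq1/h$ we rescale:
\[
X^h(\tau,\theta)=X(h\tau,\theta/h),\quad\Xi^h(\tau,\theta)=h\Xi(h\tau,\theta/h),\quad S^h(\tau,x)=hS(h\tau,x).
\]
These are the trajectories and the action of $\tilde p^h=\tilde k+h^2\tilde V$. They depend smoothly on $h$ down to $h=0$, where they are defined for all $\tau>0$. Set $Y^h=\pa_\theta X^h$. Lemma~\ref{traj} holds for the rescaled objects, with $(\tau,\theta)$ in place of $(t,\xi)$. For $h=0$ this is the case $\tilde V=0$, by homogeneity.

Below, $O(\cdot)$ is uniform for $0\leq h\leq1$, $1\leq\tau\leq1/h$, and $\theta$ in a compact subset of $\R^d\setminus\{0\}$.

\begin{lem}\label{der}
There is $C_0=C_0(d,\omega,\Lambda)$ such that for every $\delta>C_0\e_a(\infty)$ and every $\alpha$,
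\[
\pa_\theta^\alpha X^h=O(\tau^{1+\delta|\alpha|}),\quad
\pa_\theta^\alpha\Xi^h=O(\tau^{\delta|\alpha|}),\quad
\pa_\theta^\alpha(Y^h)^{-1}=O(\tau^{-1+\delta(1+|\alpha|)}).
\]
\end{lem}

\begin{proof}
The function $w=(X^h/\tau,\Xi^h)$ solves $\tau\dot w=F_0w+F(\tau,w)$, where
\[
F_0w=(w_2-w_1,0),\qquad
F=\bigl((\tilde a(\tau w_1)-I)w_2,\ -\tau(\pa_x\tilde p^h)(\tau w_1,w_2)\bigr).
\]
By \eqref{size}, along the solution all $w$-derivatives of $F$ are $O(1)$, and
\[
\|\pa_wF\|\leq C\bigl(\tilde\e(c\tau|\theta|)+h^2\tau^2\bigr),\qquad C=C(d,\omega,\Lambda).
\]
Since $F_0^2=-F_0$, we have $\|e^{sF_0}\|\leq3$ for $s\geq0$. By Gronwall's inequality, the propagator of the linearized equation from time $\sigma\geq1$ to time $\tau\geq\sigma$ is $O((\tau/\sigma)^\delta)$, provided $C_0$ is large.

We show $\pa_\theta^\alpha w=O(\tau^{\delta|\alpha|})$ by induction. The case $|\alpha|=1$ has just been proved. For $|\alpha|\geq2$, $\pa_\theta^\alpha w$ solves the linearized equation with a source $O(\tau^{\delta|\alpha|})$, and it is bounded at $\tau=1$. The claim follows since
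\[
\int_1^\tau(\tau/\sigma)^\delta\sigma^{\delta|\alpha|}\frac{d\sigma}\sigma\leq C\tau^{\delta|\alpha|}.
\]
By \eqref{Y}, $(Y^h)^{-1}=O(\tau^{-1+\delta})$. The formula for the derivatives of an inverse then gives $\pa^\alpha_\theta(Y^h)^{-1}=O(\tau^{-1+\delta+3\delta|\alpha|})$. It remains to multiply $C_0$ by $3$.
\end{proof}

We require $C_0\e_0<1/100$, and we always take $\delta\leq1/100$. If $a\to I$, then $\delta>0$ is arbitrarily small. Define
\begin{gather*}
\mathcal C^h_\tau(\theta,\zeta)=\bigl(X^h,\ \Xi^h+\tr(Y^h)^{-1}\zeta\bigr),\\
G^h=(Y^h)^{-1}\,\tilde a(X^h)\,\tr(Y^h)^{-1},\qquad
\ell^h(\tau,\theta,\zeta)=\tfrac12G^h\zeta\cdot\zeta.
\end{gather*}
By \eqref{HJ}, the substitution $(x,\xi)=\mathcal C_\tau^h(\theta,\zeta)$ gives
\[
\xi\cdot dx-\tilde p^h\,d\tau=\zeta\cdot d\theta-\ell^h\,d\tau+dS^h.
\]
So $\mathcal C^h_\tau$ carries the Hamilton flow of $\ell^h$ to that of $\tilde p^h$. Lemma~\ref{der} yields
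\begin{equation}\label{G}
\pa_\theta^\alpha G^h=O(\tau^{-2+\delta(2+|\alpha|)}).
\end{equation}

Let $\phi^h_{\tau,\sigma}$ be the flow of $\ell^h$ from time $\sigma$ to time $\tau$. Let $O\Subset O_1\Subset\{\theta\neq0\}$ be open balls in the $(\theta,\zeta)$ space. We choose $\tau_0$ so large that the following two properties hold.
\begin{itemize}
\item Trajectories of $\ell^h$ which pass near $\overline O$ at some time in $[\tau_0,1/h]$ stay in $O_1$ throughout this interval. This is possible by \eqref{G}.
\item For $\tau\geq\tau_0$ and $\theta$ near the projection of $\overline{O_1}$, the point $X^h(\tau,\theta)$ lies in the interior of the set where $(\tilde a,\tilde V)=(a,V)$. This is possible by \eqref{size}.
\end{itemize}
In the time variable $s=-\tau^{-1/2}$, the vector field becomes $2\tau^{3/2}H_{\ell^h}$. Its $C^n(O_1)$ norm is $O(\tau^{-1/2+\delta(3+n)})$. For $h=0$ it therefore extends continuously by zero to $s=0$, in $C^n$, whenever $\delta(3+n)<1/2$. Hence $\phi^0_{\tau_0,\infty}$ is a well defined $C^1$ diffeomorphism on $O$, and it is $C^\infty$ if $a\to I$. The same bound, and continuity in $h$ on bounded time intervals, give for fixed $0<t\leq1$
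\begin{equation}\label{conv}
\phi^h_{t/h,\tau_0}\to\phi^0_{\infty,\tau_0},\qquad
\phi^h_{\tau_0,t/h}\to\phi^0_{\tau_0,\infty}\qquad(h\to0),
\end{equation}
uniformly on $\phi^0_{\tau_0,\infty}(O)$ and on $O$, respectively.

\begin{proof}[Proof of Proposition~\ref{prop}]
The first claim is in Lemma~\ref{traj}. By definition, $(y(\tau),\eta(\tau))=\mathcal C_\tau^0(\theta(\tau),-z(\tau))$. Hence, for $(\theta_+,-z_+)\in O$, the point
\begin{equation}\label{W}
W_+(z_+,\theta_+)=\exp(-\tau_0H_k)\circ\mathcal C^0_{\tau_0}\circ\phi^0_{\tau_0,\infty}(\theta_+,-z_+)
\end{equation}
is the unique point of $\Omega_+$ with limits $(z_+,\theta_+)$. As $O$ is arbitrary, this defines an injective local diffeomorphism $T^*\R^d\setminus0\to\Omega_+$ with the stated regularity. It is homogeneous because the flows of $k$ and $\tilde k$ are.

It remains to prove that the limits exist, with $\theta_+\neq0$, for every $(x_0,\xi_0)\in\Omega_+$. We may assume $k(x_0,\xi_0)=1/2$. For large $\tau$, $(y,\eta)$ is a trajectory of $\tilde k$, so that $1/2\leq|\eta|\leq2$ and $\frac d{d\tau}(y\cdot\eta)\geq|\eta|^2/2$. Thus, for large $\tau$, both $|y|/\tau$ and $|\theta|$ lie between positive constants depending only on $d,\omega,\Lambda$. Put $\eta_1=\eta-\nabla S^0(\tau,y)$. Differentiating \eqref{HJ}, we find
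\[
\dot\eta_1=-(S^0)''\,\tilde a\,\eta_1-\bigl(\pa_x\tilde k(y,\eta)-\pa_x\tilde k(y,\nabla S^0)\bigr)
=-\tau^{-1}\bigl(\eta_1+O(\e_0|\eta_1|)\bigr).
\]
For small $\e_0$ this gives $\eta_1=O(\tau^{-0.9})$, and so $z=-\tr Y^0\eta_1=O(\tau^{0.11})$. By \eqref{G}, the Hamilton equations for $\ell^0$ now show that $\dot\theta$ and $\dot z$ are integrable.
\end{proof}

\section{Proof of the main theorem}

Let $J=|\det Y^h|$, and define the unitary operators
\[
U^h(\tau)v(\theta)=J^{1/2}e^{-iS^h(\tau,X^h)/h}\,v(X^h(\tau,\theta)),\qquad
\mathcal F_hv(\theta)=h^{-d/2}\hat v(\theta/h).
\]
Then $U^h(t/h)=\mathcal F_hM(t)$. Fix $O,O_1,\tau_0$ as in Section~2, and set
\[
T^h(\tau)=U^h(\tau)\,e^{-ih(\tau-\tau_0)H}\,U^h(\tau_0)^*.
\]
For every small $h$ we have
\begin{equation}\label{fact}
M(t)e^{-itH}=\mathcal F_h^{-1}\,T^h(t/h)\,U^h(\tau_0)\,e^{-ih\tau_0H}.
\end{equation}

\begin{lem}\label{lens}
Let $w_0\in L^2$. For $\tau_0\leq\tau\leq1/h$ and $\theta$ near the projection of $\overline{O_1}$, the function $w=T^h(\tau)w_0$ is a distribution solution of
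\[
ih\,\pa_\tau w=L^hw,\qquad L^h=(\ell^h)^W+h^2q^h(\tau,\theta).
\]
The coefficients satisfy
\begin{equation}\label{coef}
\pa_\theta^\alpha G^h,\ \pa_\theta^\alpha q^h=O\bigl(\tau^{-3/2}h^{-\delta\max(|\alpha|-2,\,0)}\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $e^{iS^h/h}f$ solve $ih\pa_\tau\psi=h^2H\psi$, and put $v=a\nabla S^h$. In the region where $(\tilde a,\tilde V)=(a,V)$, \eqref{HJ} gives
\[
ih\bigl(\pa_\tau+v\cdot\nabla+\tfrac12\operatorname{div}v\bigr)f=-\tfrac{h^2}2\nabla\cdot a\nabla f.
\]
We have $\pa_\tau X^h=v(X^h)$ and $\pa_\tau J=J\,(\operatorname{div}v)(X^h)$. So $w=J^{1/2}f(X^h)$ satisfies
\[
ih\pa_\tau w=-\tfrac{h^2}2J^{-1/2}\pa_\theta\cdot\bigl(JG^h\pa_\theta(J^{-1/2}w)\bigr)
=-\tfrac{h^2}2(\pa_\theta+\beta)\cdot G^h(\pa_\theta-\beta)w,
\]
where $\beta=\frac12\pa_\theta\log J$. This is the stated equation, with
\[
q^h=\tfrac12\operatorname{div}(G^h\beta)+\tfrac12G^h\beta\cdot\beta+\tfrac18\sum_{m,n}\pa_m\pa_nG^h_{mn}.
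\]
Lemma~\ref{der} gives $\pa^\alpha\beta=O(\tau^{\delta(3+|\alpha|)})$, hence $\pa^\alpha q^h=O(\tau^{-2+\delta(8+|\alpha|)})$. This and \eqref{G} imply \eqref{coef}, since $\tau\leq1/h$ and $10\delta<1/2$.
\end{proof}

Let $\Sigma$ be a homeomorphism between open subsets of $\R^{2d}$. We say that a family of unitary operators $T_h$ \emph{quantizes} $\Sigma$ if two conditions hold. First,
\[
\|(1-b_1^W)T_h\,b^W\|=O(h^\infty)
\]
for all real $b,b_1\in C_0^\infty$ such that $b$ is supported in the domain of $\Sigma$ and $b_1=1$ near $\Sigma(\supp b)$. Second, the same is true for $T_h^*$ and $\Sigma^{-1}$. By inserting an intermediate cutoff, one sees that a product quantizes the composition of the maps.

\begin{lem}\label{egorov}
$T^h(t/h)$ quantizes $\phi^0_{\infty,\tau_0}:\phi^0_{\tau_0,\infty}(O)\to O$.
\end{lem}

\begin{proof}
We use the Weyl calculus for the class $S_\delta$ of symbols with $\pa^\alpha c=O(h^{-\delta|\alpha|})$; see \cite[Chapter 4]{Zw}. By \eqref{coef},
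\[
\pa^\alpha H_{\ell^h}=O(\tau^{-3/2}h^{-\delta\max(|\alpha|-1,0)})\quad\text{on }O_1.
\]
Differentiate the Hamilton equations and use Gronwall's inequality. Induction on $|\alpha|\geq1$ gives
\[
\pa^\alpha\phi^h_{\tau,\sigma}=O(h^{-\delta(|\alpha|-1)}),\qquad\tau,\sigma\in[\tau_0,1/h],
\]
along the trajectories considered in Section~2. So composition with the flow is uniformly bounded on $S_\delta$ symbols carried by these trajectories.

Cut off the coefficients of $L^h$ outside a neighborhood of the projection of $\overline{O_1}$. For $c\in S_\delta$ supported in $O_1$, the calculus and \eqref{coef} give
\[
\tfrac ih[L^h,c^W]=(H_{\ell^h}c)^W+r^W,\qquad r\in h^{2-6\delta}\tau^{-3/2}S_\delta\subset h\tau^{-3/2}S_\delta.
\]
For any $n$, modulo $h^n\tau^{-3/2}S_\delta$, we may take $r$ supported in $\supp c$.

Let $b\in C_0^\infty(\phi^0_{\tau_0,\infty}(O))$ and $c_0(\tau)=b\circ\phi^h_{\tau_0,\tau}$. Solve successively
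\[
(\pa_\tau+H_{\ell^h})c_{j+1}=-r_j,\qquad c_{j+1}(\tau_0)=0,
\]
where $r_j$ is the remainder for $c_j$, taken supported in $\supp c_j$. Since $\tau^{-3/2}$ is integrable, $c_j\in h^jS_\delta$ uniformly in $\tau$, and $\supp c_j(\tau)\subset\phi^h_{\tau,\tau_0}(\supp b)$.

Put $c=\sum_{j<n}c_j$ and $A(\tau)=\psi\,c(\tau)^W\psi$. Here $\psi(\theta)\in C_0^\infty$ equals $1$ near the projection of $\overline{O_1}$, and is supported where Lemma~\ref{lens} applies and the coefficients were not cut off. Then $A=c^W+O(h^\infty)$ and
\[
\bigl\|\pa_\tau A+\tfrac ih[L^h,A]\bigr\|\leq C_nh^n\tau^{-3/2}.
\]
The kernel of $A$ is smooth and compactly supported, so Lemma~\ref{lens} allows us to differentiate $T^h(\tau)^*A(\tau)T^h(\tau)$ weakly. Integrating, we get
\[
T^h(t/h)\,b^W=c(t/h)^W\,T^h(t/h)+O(h^n).
\]
If $b_1=1$ near $\phi^0_{\infty,\tau_0}(\supp b)$, then $(1-b_1^W)c(t/h)^W=O(h^\infty)$ by \eqref{conv}. This proves the condition for $T^h(t/h)$. For the adjoint, take $b\in C_0^\infty(O)$, solve the transport equations backward from $c(t/h)=b$, and use the second limit in \eqref{conv}.
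\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the other three factors in \eqref{fact}.
\begin{itemize}
\item $e^{-ih\tau_0H}$ quantizes $\exp(\tau_0H_k)$. This is the usual Egorov theorem, that is, the preceding proof with $\delta=0$ on a bounded time interval.
\item $U^h(\tau_0)$ is a multiplication by $e^{-iS^h/h}$ followed by a unitary change of variables. Both $S^h(\tau_0,\cdot)$ and $X^h(\tau_0,\cdot)$ converge in $C^\infty$ as $h\to0$. So $U^h(\tau_0)$ quantizes $(\mathcal C^0_{\tau_0})^{-1}$.
\item $\mathcal F_h^{-1}$ quantizes $(\theta,\zeta)\mapsto(-\zeta,\theta)$.
\end{itemize}
By Lemma~\ref{egorov} and \eqref{W}, the $h$-independent operator $\mathcal U=M(t)e^{-itH}$ quantizes $W_+^{-1}$ near any given point of $\Omega_+$.

Let $\rho\in T^*\R^d\setminus0$. Taking adjoints in the definition, we get
\[
\|b^W\mathcal Uu\|\leq C\|b_1^Wu\|+O(h^\infty)\|u\|
\]
when $b$ is supported near $\rho$ and $b_1=1$ near $W_+(\supp b)$. The same holds with the roles of $(\mathcal Uu,\rho)$ and $(u,W_+\rho)$ exchanged. For $s\in\R$, recall that $\rho\notin\WF^s(v)$ if and only if
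\[
\int_0^1\|b^Wv\|^2h^{-2s-1}\,dh<\infty
\]
for all $b\in C_0^\infty$ supported in some neighborhood of $\rho$. This proves the theorem for $s\in\R$. The case $s=\infty$ follows, because $\WF$ is the closure of $\bigcup_s\WF^s$ and $W_+$ is continuous and open.
\end{proof}

\section{Fourier multipliers}

In this section $\omega<\pi/2$. By Lemma~\ref{traj}, $\nabla\Phi=(\nabla S)^{-1}$ and $ct\leq\Phi''\leq Ct$. By \eqref{HJ},
\begin{equation}\label{HJ2}
\pa_t\Phi=\tilde p(\nabla\Phi,\xi).
\end{equation}
The map $\kappa=\Xi(t,\cdot)=\nabla S\circ X$ is a diffeomorphism, and $c|\xi|\leq|\kappa(\xi)|\leq C|\xi|$.

Let $\Phi^h(\tau,\theta)=h\Phi(h\tau,\theta/h)$, so that $\nabla\Phi^h=X^h\circ(\Xi^h)^{-1}$. We have $(\pa_\theta\Xi^h)^{-1}=(Y^h)^{-1}((S^h)'')^{-1}=O(\tau^\delta)$. By Lemma~\ref{der}, its derivatives of order $\alpha$ are $O(\tau^{\delta+3\delta|\alpha|})$. The chain rule then gives
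\begin{equation}\label{Phih}
\pa^\alpha(\Xi^h)^{-1}=O(\tau^{4\delta|\alpha|}),\qquad
\pa^\alpha\nabla\Phi^h=O(\tau^{1+4\delta|\alpha|}).
\end{equation}
We now fix $t$ and drop it from the notation. Taking $h=1/|\xi|$ and $\tau=t/h$, we obtain
\begin{equation}\label{symb}
|\pa^\alpha\kappa^{\pm1}(\xi)|\leq C_\alpha\jap{\xi}^{1-0.9|\alpha|},\qquad
\|\pa^\alpha\Phi''(\xi)\|\leq C_\alpha\jap{\xi}^{-0.9|\alpha|}.
\end{equation}
We factor $M(t)=KM_1$ into unitary operators, where
\[
\widehat{Kf}=|\det\kappa'|^{1/2}\,\hat f\circ\kappa,\qquad
\widehat{M_1v}=(\det\Phi'')^{1/2}\,(e^{-iS}v)\circ\nabla\Phi.
\]

\begin{lem}\label{Q}
The unitary operator $Q=e^{i\Phi(D_x)}M_1^*$ is a pseudodifferential operator $b(x,D_x)$. Locally in $x$, the symbol $b$ belongs to $S^0_{0.9,\,0}$ and is elliptic. In particular, $\WF(Qg)=\WF(g)$ for $g\in L^2$.
\end{lem}

\begin{proof}
For $\hat g\in C_0^\infty$, substitute $x=\nabla\Phi(\xi)$ in the Fourier transform of $M_1^*g$. This gives $Qg=b(x,D_x)g$, with the oscillatory integral
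\[
b(x,\xi)=(2\pi)^{-d/2}(\det\Phi''(\xi))^{1/2}\int e^{i(x\cdot\zeta+\varrho(\xi,\zeta))}\,d\zeta,
\]
where
\[
\varrho=\Phi(\xi+\zeta)-\Phi(\xi)-\nabla\Phi(\xi)\cdot\zeta=\int_0^1(1-s)\,\Phi''(\xi+s\zeta)\zeta\cdot\zeta\,ds.
\]
We have $|\pa_\zeta\varrho|\geq c|\zeta|$, and $\pa_\zeta^\beta\varrho$ is bounded for $|\beta|\geq2$. By \eqref{symb} and Peetre's inequality,
\[
|\pa_\xi^\alpha\pa_\zeta^\beta\varrho|\leq C_{\alpha\beta}\jap{\xi}^{-0.9|\alpha|}\jap{\zeta}^{2+|\alpha|}.
\]
For bounded $x$ and large $\zeta$, each integration by parts in $\zeta$ gains a factor $\jap{\zeta}^{-1}$. This proves the symbol estimates.

Suppose $x_j\to x$, $\xi_j\to\infty$ and $\Phi''(\xi_j)\to A$. Then $\varrho(\xi_j,\zeta)\to\frac12A\zeta\cdot\zeta$ in $C^\infty$. Dominated convergence, after the integrations by parts, and the Fresnel formula give $|b(x_j,\xi_j)|\to1$. As $\Phi''$ is bounded, this proves ellipticity. The last claim is microlocal elliptic regularity \cite[Chapter VI]{Ta}.
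\end{proof}

Let $z_j$ be bounded, let $\lambda_j=|\xi_j|\to\infty$, and let $0<\sigma\leq1/2$. We call $(f_j)$ a \emph{$\sigma$-packet at} $(z_j,\xi_j)$ if $\hat f_j=e^{-iz_j\cdot\xi}g_j$, where for some $m$ and all $\alpha,n$,
\[
|\pa^\alpha g_j(\xi)|\leq C_{\alpha n}\lambda_j^{m-\sigma|\alpha|}\jap{\lambda_j^{\sigma-1}(\xi-\xi_j)}^{-n}.
\]
A \emph{packet} is a $\sigma$-packet for some $\sigma$. It \emph{converges} to the ray $(z,\vartheta)$ if $(z_j,\hat\xi_j)\to(z,\vartheta)$. In that case, microlocally outside any conic neighborhood of this ray, $f_j=O(\lambda_j^{-\infty})$ in every Sobolev norm. We use three facts about $u\in L^2$ and convergent packets.
\begin{enumerate}
\item[(P1)] If $(u,f_j)$ is not $O(\lambda_j^{-\infty})$, then the limit of the packet lies in $\WF(u)$.
\item[(P2)] The limits of $\frac12$-packets as in (P1) are dense in $\WF(u)$.
\item[(P3)] If $\|f_j\|=1$, $\lambda_{j+1}\geq\lambda_j^2$ and $\lambda_1$ is large, then $\WF(\sum2^{-j}f_j)$ is exactly the limit ray.
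\end{enumerate}
(P1) follows from the localization just noted. So does (P3), using (P1) and $(\sum_i2^{-i}f_i,f_j)=2^{-j}+O(\lambda_j^{-\infty})$. (P2) follows by compactness from \cite[Theorem 3.22]{Fo}. That theorem says that a ray is outside $\WF(u)$ if and only if the pairings of $u$ with $e^{i\xi\cdot y-|\xi||y-x|^2/2}$ decay rapidly in $\xi$, uniformly for $(x,\xi)$ in a conic neighborhood of the ray.

\begin{lem}\label{pack}
Let $(f_j)$ be a $\frac12$-packet at $(w_j,\eta_j)$, and let $\xi_j=\kappa^{-1}(\eta_j)$.
\begin{enumerate}
\item[(i)] $(Kf_j)$ is a packet at $(\tr\kappa'(\xi_j)w_j,\xi_j)$, provided the first component is bounded. The same holds for $K^{-1}$, with $\kappa^{-1}$ in place of $\kappa$.
\item[(ii)] If $\varphi(\xi)\in S^1_{1,0}$ is real, then $(e^{i\varphi(D_x)}f_j)$ is a packet at $(w_j-\nabla\varphi(\eta_j),\eta_j)$.
\item[(iii)] Let $\lambda=|\eta_j|$, $\chi\in C_0^\infty$ and $\chi_j(x)=\lambda^{d/4}\chi(\lambda^{1/2}x)e^{i\eta_j\cdot x}$. Then $(Q^*[\chi_j(\cdot-w_j)])$ is a $\frac12$-packet at $(w_j,\eta_j)$.
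\end{enumerate}
\end{lem}

\begin{proof}
Up to an error $O(\lambda^{-\infty})$ in $\mathcal S$, we may cut off $g_j$ to $|\eta-\eta_j|\leq\lambda^{0.6}$. By \eqref{symb}, $g_j\circ\kappa$ is then supported in $|\xi-\xi_j|\leq C\lambda^{0.7}$. Each derivative of $|\det\kappa'|^{1/2}g_j\circ\kappa$ gains $\lambda^{-0.4}$. On the support, the phase $w_j\cdot(\kappa(\xi)-\kappa'(\xi_j)\xi)$ has derivatives $O(\lambda^{-0.1|\alpha|})$ for $\alpha\neq0$. So $(Kf_j)$ is a $\frac1{10}$-packet. The same argument applies to $K^{-1}$, and to (ii) with the phase $\varphi(\eta)-\nabla\varphi(\eta_j)\cdot\eta$.

In (iii), the Fourier transform of the function in question is
\[
(2\pi)^{-d/2}\lambda^{-d/4}e^{-iw_j\cdot\xi}\int e^{-iy\cdot(\xi-\eta_j)/\sqrt\lambda}\ \overline{b(w_j+y/\sqrt\lambda,\xi)}\,\chi(y)\,dy.
\]
Integrate by parts in $y$, and use $\jap{\xi}^{-0.9}\leq C\lambda^{-1/2}\jap{(\xi-\eta_j)/\sqrt\lambda}$ for the $\xi$-derivatives of $b$.
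\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
Suppose (b). Then $\kappa'$ and its inverse are bounded, so $\kappa$ is bi-Lipschitz. Moreover $\lambda^{-1}\kappa(\lambda\theta)\to P(\theta)\theta$ locally uniformly. Hence $\mathcal P$ is a homogeneous homeomorphism. Since $K$ is unitary, (P1), (P2) and Lemma~\ref{pack}(i) give $\WF(K^{-1}f)=\mathcal P(\WF(f))$. As $e^{i\Phi(D_x)}=QK^{-1}M(t)$, statement (a) follows from Lemma~\ref{Q} and Theorem~\ref{main}.

Suppose (a). Let $\Sigma=W^{-1}\circ W_+$, regarded as a bijection on rays, and let $E=e^{i(\Theta-\Phi)(D_x)}$. By Theorem~\ref{main},
\begin{equation}\label{E}
\WF(Ef)=\Sigma(\WF(KQ^*f)),\qquad f\in L^2.
\end{equation}
Let $\xi_j\to\infty$ with $\hat\xi_j\to\vartheta$, and put $P_j=\kappa'(\xi_j)$. We claim that
\begin{equation}\label{claim}
w_j\to w\ \text{ and }\ \tr P_jw_j\to z\quad\Longrightarrow\quad\Sigma(z,\vartheta)=\Sigma(0,\vartheta)+(w,0).
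\end{equation}

To prove this, pass to a subsequence growing as in (P3). Take $\chi_j$ as in Lemma~\ref{pack}(iii), with $\eta_j=\kappa(\xi_j)$ and $\|\chi\|=1$, and set
\[
f=\sum_j2^{-j}\chi_j,\qquad f'=\sum_j2^{-j}\chi_j(\cdot-w_j).
\]
By Lemma~\ref{pack} and (P3), $\WF(KQ^*f)$ is the ray $(0,\vartheta)$, and $\WF(KQ^*f')$ is the ray $(z,\vartheta)$.

Now let $(\psi_l)$ be a convergent $\frac12$-packet with frequencies of size $r_l$. There is at most one $j=j(l)$ with $r_l/2\leq|\eta_j|\leq2r_l$. Since $E$ is a bounded Fourier multiplier, the other terms of $f$ and $f'$ contribute $O(r_l^{-\infty})$ to the pairings below. Since $E$ commutes with translations,
\[
(Ef',\psi_l)=(Ef,\psi_l(\cdot+w_{j(l)}))+O(r_l^{-\infty}).
\]
If there is no such $j$, we read $w$ for $w_{j(l)}$. By (P1) and (P2), $\WF(Ef')\subset\WF(Ef)+(w,0)$. By \eqref{E}, both sides are single rays, and \eqref{claim} follows.

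As $\Sigma$ is injective, in \eqref{claim} we have $w=0$ if and only if $z=0$. If $P_j$ were unbounded, we could choose $w_j\to0$ with $|\tr P_jw_j|=1$ along a subsequence. If $P_j^{-1}$ were unbounded, we could choose $|w_j|=1$ with $\tr P_jw_j\to0$ along a subsequence. After a further extraction, either case is a contradiction. So every limit point $P$ of $(P_j)$ is invertible, and
\[
\Sigma(\tr Pw,\vartheta)=\Sigma(0,\vartheta)+(w,0)\quad\text{for all }w.
\]
This determines $P$ in terms of $\vartheta$. Thus $\kappa'(\xi)$ has an invertible limit $P(\vartheta)$ as $\xi\to\infty$ and $\hat\xi\to\vartheta$. By compactness of the sphere, this is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dini}]
(i) Let $Z^h=\pa_\theta\Xi^h=(S^h)''Y^h$, so that $\kappa'(\theta/h)=Z^h(t/h,\theta)$. By Lemma~\ref{traj} and the Dini condition, $Y^h/\tau$, $Z^h$ and their inverses are bounded. The linearized Hamilton equations give
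\[
\|\pa_\tau Z^h\|\leq C\tau^{-1}\tilde\e(c\tau)+Ch^2\tau\sup_{|x|\geq c\tau}\|\tilde V''(x)\|.
\]
The integral of the right side over $[\tau_1,1/h]$ tends to $0$ as $\tau_1\to\infty$, uniformly in $h$. Also $Z^h(\tau_1,\cdot)\to Z^0(\tau_1,\cdot)$ as $h\to0$. So (b) holds with $P=\lim_{\tau\to\infty}Z^0(\tau,\cdot)$.

It remains to identify $\mathcal P\circ W_+^{-1}$. By Lemma~\ref{traj}, $(\Phi^0)''/\tau\to I$, and hence $Y^0/\tau\to P$, locally uniformly in $\theta\neq0$. Along a geodesic starting in $\Omega_+$ we have
\[
\eta=\Xi^0+\eta_1,\qquad\eta_1=-\tr(Y^0)^{-1}z(\tau),\qquad y=\nabla\Phi^0(\tau,\Xi^0).
\]
Therefore $\eta\to P(\theta_+)\theta_+$, and
\[
y-\nabla\Phi^0(\tau,\eta)=-\int_0^1(\Phi^0)''(\tau,\Xi^0+s\eta_1)\,\eta_1\,ds\ \longrightarrow\ \tr P(\theta_+)^{-1}z_+.
\]

(ii) Let $\psi\in C_0^\infty((1,2))$ be nonnegative with integral $1$, and let $\chi$ increase from $0$ to $1$ on $[1,2]$. Set
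\[
\gamma(r)=\chi(r/L)\int e(rs)\psi(s)\,ds,\qquad\varphi(r)=\int_0^r\gamma(s)\frac{ds}s.
\]
Then $|(r\pa_r)^n\gamma|\leq C_ne(r)$ uniformly in $L\geq1$, and $\varphi(r)\to\infty$. Let $\mathcal J$ generate the rotations of the $(x_1,x_2)$ plane, and put
\[
F(x)=e^{\varphi(|x|)\mathcal J}x,\qquad a=(\tr F'F')^{-1}.
\]
Since
\[
F'=e^{\varphi\mathcal J}\bigl(I+\gamma(|x|)\,(\mathcal J\hat x)\,\tr\hat x\bigr),
\]
the matrix $a$ satisfies the required bounds. For large $L$ we may take $\tilde a=a$.

The diffeomorphism $F$ preserves $|x|$ and maps geodesics to straight lines, so there is no trapping. Moreover $F(X(t,\xi))=t\xi$, and
\[
\kappa(\xi)=\tr F'(X)\xi=(I+o(1))\,e^{-\varphi(t|\xi|)\mathcal J}\xi\qquad(\xi\to\infty).
\]
For $\theta=(1,0,\dots,0)$, $\lambda^{-1}\kappa(\lambda\theta)$ therefore has no limit. So (b) fails, and by Theorem~\ref{iff} so does (a).
\end{proof}

\section{Dollard type modifiers}

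\begin{proof}[Proof of Theorem~\ref{dollard}(i)]
Decreasing $\mu$, we may assume $1/(N+1)<\mu<1/N$. In this section, $f=\mathcal O(\tau^m)$ means that all $\theta$-derivatives of $f$ are $O(\tau^m)$. Let
\[
\Phi_j^h(\tau,\theta)=h\Phi_j(h\tau,\theta/h),\qquad D_j^h=\Phi^h-\Phi_j^h,\qquad
r^h=k-\tfrac12|\theta|^2+h^2V^{(L)}.
\]
The functions $\Phi^h_j$ extend smoothly to $h=0$, where they equal $\Psi_j$. For $c\tau\leq|x|\leq C\tau$ and $\tau\leq1/h$,
\[
\pa_x^\alpha\pa_\theta^\beta r^h=O(\tau^{-\mu-|\alpha|}),\qquad h^2\pa_x^\alpha V^{(S)}=O(\tau^{-\nu-|\alpha|}).
\]
Since $|\nabla\Phi^h|$ is comparable to $\tau$, \eqref{HJ2} gives for large $\tau$
\begin{align*}
\pa_\tau D_0^h&=r^h(\nabla\Phi^h,\theta)+h^2V^{(S)}(\nabla\Phi^h),\\
\pa_\tau D_{j+1}^h&=r^h(\nabla\Phi^h,\theta)-r^h(\nabla\Phi_j^h,\theta)+h^2V^{(S)}(\nabla\Phi^h).
\end{align*}

In \eqref{Phih}, $\delta>0$ is now arbitrary. So the first equation gives $D_0^h=\mathcal O(\tau^{1-\mu/2})$, and hence $\nabla\Phi^h=\mathcal O(\tau)$. Using the first equation again, we get $D_0^h=\mathcal O(\tau^{1-\mu})$.

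Suppose that $D_j^h=\mathcal O(\tau^{1-(j+1)\mu})$ for some $j<N$. For large $\tau$, $|x|$ is comparable to $\tau$ on the segment joining $\nabla\Phi_j^h$ to $\nabla\Phi^h$. The mean value theorem gives
\[
\pa_\tau D_{j+1}^h=\mathcal O\bigl(\tau^{-(j+2)\mu}+\tau^{-\nu}\bigr).
\]
By induction,
\begin{equation}\label{D}
D_j^h=\mathcal O(\tau^{1-(j+1)\mu})\quad(j<N),\qquad
\pa_\tau D_N^h=\mathcal O\bigl(\tau^{-(N+1)\mu}+\tau^{-\nu}\bigr).
\end{equation}
The last bound is integrable, and $D_N^h(\tau,\cdot)\to D_N^0(\tau,\cdot)$ for each $\tau$. Therefore, in $C^\infty(\R^d\setminus\{0\})$,
\[
\lim_{h\to0}D_N^h(t/h,\cdot)=\lim_{\tau\to\infty}(\Phi^0-\Psi_N)(\tau,\cdot)=:D^\infty.
\]

Thus $\varphi=(\Phi_N-\Phi)(t,\cdot)$ belongs to $S^1_{1,0}$, and $\nabla\varphi(\lambda\theta)\to-\nabla D^\infty(\theta)$ as $\lambda\to\infty$. By Lemma~\ref{pack}(ii), (P1) and (P2), $e^{i\varphi(D_x)}$ moves wave front sets by the homeomorphism
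\[
(z,\xi)\mapsto(z+\nabla D^\infty(\xi),\xi).
\]
We combine this with Theorem~\ref{dini}(i). The formula for $W^{-1}$ follows from
\[
y-\nabla\Psi_N(\tau,\eta)=\bigl(y-\nabla\Phi^0(\tau,\eta)\bigr)+\nabla D_N^0(\tau,\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dollard}(ii)]
Let $A(r)=1+\jap{r}^{-\mu}$. Along a geodesic,
\[
\tfrac d{d\tau}(y\cdot\eta)=\bigl(A(|y|)-\tfrac12|y|A'(|y|)\bigr)|\eta|^2\geq|\eta|^2,
\]
so there is no trapping.

By radial symmetry, $\Phi_j(t,\xi)=|\xi|\gamma_j(s)$ with $s=t|\xi|$, and $\nabla\Phi_j=(s\gamma_j)'\,\hat\xi$. The recursion becomes
\[
\gamma_0=\tfrac s2,\qquad\gamma_{j+1}'=\tfrac12A\bigl((s\gamma_j)'\bigr),\qquad\gamma_{j+1}(0)=0.
\]
Let $g_j=\gamma_j-\gamma_{j-1}$. We claim that, for $1\leq j\leq N+1$,
\[
g_j'\sim b_js^{-j\mu}\quad(s\to\infty),\qquad b_j\neq0.
\]
This holds for $j=1$ with $b_1=1/2$. Suppose it holds up to some $j\leq N$. Since $j\mu<1$,
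\[
(sg_j)'\sim\frac{2-j\mu}{1-j\mu}\,b_js^{1-j\mu},\qquad(s\gamma_{j-1})'\sim(s\gamma_j)'\sim s.
\]
By the mean value theorem, $g_{j+1}'\sim-\frac\mu2s^{-1-\mu}(sg_j)'$. This proves the claim.

In particular $g_{N+1}'\sim b_{N+1}/s$. So $\varphi=(\Phi_N-\Phi_{N+1})(t,\cdot)$ satisfies
\[
|\nabla\varphi(\xi)|\sim|b_{N+1}|\log|\xi|\to\infty.
\]
Now apply \eqref{D} with $N+1$ in place of $N$, and with an exponent slightly smaller than $\mu$. This gives $|\pa^\alpha\varphi|\leq C_\alpha\jap{\xi}^{3/2-|\alpha|}$. The kernel of $e^{i\varphi(D_x)}$ is
\[
(2\pi)^{-d}\int e^{i((x-y)\cdot\xi+\varphi(\xi))}\,d\xi.
\]
For bounded $x-y$ and large $\xi$, the gradient of the phase has length at least $1$, and each integration by parts gains $\jap{\xi}^{-1/2}$. So the kernel is smooth.

Take a compactly supported $f\in L^2\setminus C^\infty$, and set $u=e^{itH}e^{-i\Phi_{N+1}(t,D_x)}f$. Since $\mu>1/(N+2)$, part (i) applies with $N+1$ and shows that $\WF(u)\neq\emptyset$. But
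\[
e^{i\Phi_N(t,D_x)}e^{-itH}u=e^{i\varphi(D_x)}f\in C^\infty.\qedhere
\]
\end{proof}

\end{document}
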